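\documentclass[10pt]{article}

\title{A short classification of $\mathcal{O}(n)$-structures on Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\On}{\mathcal{O}(n)}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to McKay and Pokrovskiy, of the holomorphic geometric structures on primary Hopf surfaces modelled on the total space of $\On\to\PP^1$. One $3\times3$ determinant shows that a developing map has only two possible forms near the origin of $\CC^2$. These give the eigenstructures and the radial structures. The proof also corrects the classification: the maps in its third, hyperresonant, family contract curves, so they are not developing maps.
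\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

\begin{definition}
Let a complex Lie group $G$ act holomorphically and transitively on a complex manifold $X$. A holomorphic \emph{structure modelled on $X$} is a maximal atlas of holomorphic charts with values in $X$, any two of which differ locally by an element of $G$.
\end{definition}

Throughout, $n\ge1$, the model $X$ is the total space of the line bundle $\On\to\PP^1$, and $G$ is generated by $\operatorname{GL}(2,\CC)$ and by the addition of global sections. McKay and Pokrovskiy \cite[theorem 7.1]{MP} state that, up to isomorphism, the $\On$-structures on primary Hopf surfaces form three explicit families: radial structures, eigenstructures and hyperresonant structures. Their proof determines the meromorphic sections of all line bundles and flat $\PP^1$-bundles on Hopf surfaces, and the conjugacy classes of $G$. It then runs through cases according to the surface, the holonomy and the exponents in the developing map. We know of no other proof.

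We will show that \emph{every $\On$-structure on a primary Hopf surface is isomorphic to a radial structure or to an eigenstructure}, and count the isomorphism classes on each surface. This is stronger than the assertion that the list in \cite{MP} is exhaustive. The converse assertion, that everything on that list is a structure, holds for the first two families but is false for the third, as we check directly in proposition~\ref{prop:hyper}. No result of \cite{MP} is used. The analysis needed is the extension theorems of Hartogs and Levi.

Our plan is to look at the structure near the missing origin of $\CC^2\setminus0$, and to spread what we find there by the contraction. This plan is not new. McKay \cite{McKay2016} and Ornea and Verbitsky \cite{OV} use it to linearize Hopf manifolds with affine connections. Boureau \cite{Boureau} proves that the developing maps of structures modelled on $\CC^d$, with a group of subresonant polynomial maps, extend to automorphisms of $\CC^d$; see also Madera \cite{Madera} for the construction of such structures.

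The obstacle for $\On$ is that a developing map need not extend to the origin. The new step is proposition~\ref{prop:puncture}, which shows that extension can fail in only one way. For $n=1$ the model is $\PP^2$ minus a point, and that proposition follows from Ivashkovich's extension theorem for local biholomorphisms to projective space \cite{Ivashkovich}. Applying Hartogs' theorem to the reciprocal of a Jacobian is a standard device; see \cite[section 3]{McKay2009}. From \cite{MP} we take the examples, the use of Levi's theorem, and the idea of removing nonresonant terms of the holonomy by conjugation.

\subsection{Organization of this paper}

Sections~\ref{sec:Hopf} and~\ref{sec:model} set up the surfaces and the model. Section~\ref{sec:examples} lists the structures and disposes of the hyperresonant maps. The classification is stated and proved in section~\ref{sec:classification}.

\section{Hopf surfaces and their geometric structures}\label{sec:Hopf}

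Everything in this section is classical.

\subsection{Contractions}

A \emph{contraction} is a biholomorphism $F$ of $\CC^2$ fixing $0$, such that the eigenvalues of $F'(0)$ have modulus less than $1$ and $F^k(z)\to0$ for every $z$. The \emph{primary Hopf surfaces} are the quotients $S_F=(\CC^2\setminus0)/\langle F\rangle$. The maps
\begin{align*}
F(z)&=(\lambda_1z_1,\lambda_2z_2), && 0<|\lambda_1|,|\lambda_2|<1 &&\text{(\emph{diagonal})},\\
F(z)&=(\lambda z_1,\lambda^mz_2+z_1^m), && 0<|\lambda|<1,\ m\ge1 &&\text{(\emph{exceptional of degree $m$})}
\end{align*}
are contractions, which we call \emph{normal forms}. Every primary Hopf surface is biholomorphic to $S_F$ for some normal form $F$ (Kodaira \cite{Kodaira}). The linear normal forms are the diagonal ones and those of degree $1$. Write $\sigma(z_1,z_2)=(z_2,z_1)$.

\begin{lemma}\label{lemma:unique}
If normal forms $E$ and $F$ are conjugate by a biholomorphism of $\CC^2$, then either $E=F$, or $F$ is diagonal and $E=\sigma F\sigma$.
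\end{lemma}
\begin{proof}
Consider the operator $f\mapsto f\circ F$ on $m$-jets of functions at $0$. It is diagonalizable if $F$ is diagonal. If $F$ is exceptional of degree $m$, it acts as a Jordan block on the span of $z_1^m$ and $z_2$. So $E$ and $F$ are both diagonal or both exceptional. The eigenvalues of $F'(0)$ then determine $\{\lambda_1,\lambda_2\}$, or $\lambda$ and $m$.
\end{proof}

By a \emph{coordinate germ} we mean a germ of biholomorphism $(\CC^2,0)\to(\CC^2,0)$.

\begin{lemma}\label{lemma:global}
Let $E$ and $F$ be contractions. A coordinate germ $\phi$ with $\phi F=E\phi$ extends to a biholomorphism of $\CC^2$ satisfying the same equation.
\end{lemma}
\begin{proof}
Choose a norm in which $F'(0)$ has operator norm less than $1$. On a small ball $U$ about $0$ in this norm, $\phi$ is injective, $F(U)\subset U$ and $\phi F=E\phi$. The open sets $F^{-k}(U)$ increase and exhaust $\CC^2$. The injective holomorphic maps $E^{-k}\phi F^k$ defined on them extend one another, and their images $E^{-k}(\phi(U))$ also exhaust $\CC^2$.
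\end{proof}

\subsection{Developing maps and holonomy}

Since $\CC^2\setminus0$ is simply connected, a structure on $S_F$ modelled on $X$ amounts to a local biholomorphism $\dev\colon\CC^2\setminus0\to X$, the \emph{developing map}, and an element $h\in G$, the \emph{holonomy generator}, with
\[
\dev\circ F=h\circ\dev .
\]
The pairs describing the same structure are $(\gamma\circ\dev,\gamma h\gamma^{-1})$ for $\gamma\in G$; see \cite[section 3.4]{Thurston}. We refer to this change of pair as \emph{acting by $\gamma$}.

An \emph{isomorphism} of structures is a biholomorphism of the surfaces which matches the atlases. By Hartogs' theorem, the biholomorphisms $S_F\to S_E$ are those induced by biholomorphisms $\phi$ of $\CC^2$ with $\phi F=E\phi$. Such a map pulls $(\dev,h)$ back to $(\dev\circ\phi,h)$.

\section{The model}\label{sec:model}

\subsection{Homogeneous coordinates}

We write points of $\On$ as $[Z,W]=[Z_1,Z_2,W]$, where $Z\in\CC^2\setminus0$, $W\in\CC$ and
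\[
[Z,W]=[cZ,c^nW]\quad\text{for } c\in\CC^\times .
\]
This point is the form of degree $n$ on the line $\CC Z$ whose value at $Z$ is $W$. The group $G$ consists of the pairs $(g,p)$, with $g\in\operatorname{GL}(2,\CC)$ taken modulo $n$-th roots of unity and $p$ a homogeneous polynomial of degree $n$ on $\CC^2$. It acts faithfully and transitively by
\[
(g,p)[Z,W]=[gZ,\,W+p(gZ)].
\]

\subsection{Affine coordinates}

Two charts cover $\On$:
\[
(t_1,t_2)=\left(\frac{Z_1}{Z_2},\frac{W}{Z_2^n}\right),\qquad
(s_1,s_2)=\left(\frac{Z_2}{Z_1},\frac{W}{Z_1^n}\right).
\]
The projection to $\PP^1=\CC\cup\{\infty\}$ is $t_1$. Every invertible diagonal matrix has the form $g_{a,b}=b^{-1/n}\operatorname{diag}(a,1)$ with $a,b\ne0$, and $(g_{a,b},p)$ acts in the first chart by
\begin{equation}\label{eq:triangular}
(t_1,t_2)\mapsto\bigl(at_1,\;bt_2+P(t_1)\bigr),\qquad P(t_1)=p(at_1,1).
\end{equation}
Every polynomial $P$ of degree at most $n$ arises in this way.

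\section{Examples}\label{sec:examples}

\subsection{The radial structures and the eigenstructures}

Define $\rho\colon\CC^2\setminus0\to\On$ and $\alpha\colon\CC^2\to\On$ by
\[
\rho(z)=[z_1,z_2,1],\qquad \alpha(z)=[z_1,1,z_2].
\]
The map $\rho$ is an $n$-sheeted covering of the complement of the zero section, whose deck transformations are the $n$-th roots of unity. It satisfies $\rho\circ g=(g,0)\circ\rho$. So for linear $F$ it is the developing map of a structure on $S_F$, the \emph{radial structure}.

The map $\alpha$ is the inverse of the first chart. If $F$ is diagonal, or exceptional of degree $m\le n$, then $F$ has the form \eqref{eq:triangular}, so $\alpha$ restricts to a developing map for $S_F$. If $F$ is diagonal, so does $\alpha\circ\sigma$. These give the \emph{eigenstructures}. Table~\ref{table:examples} records the holonomy generators.

\begin{table}[ht]
\[
\begin{array}{llll}
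\text{structure} & F & \dev\text{ in the chart }(t_1,t_2) & \text{holonomy generator}\\ \midrule
\text{radial} & \text{linear} & (z_1/z_2,\,1/z_2^n) & (F,0)\\
\text{eigenstructure} & \text{diagonal} & (z_1,z_2) & (g_{\lambda_1,\lambda_2},0)\\
\text{eigenstructure} & \text{diagonal} & (z_2,z_1) & (g_{\lambda_2,\lambda_1},0)\\
\text{eigenstructure} & \text{degree } m\le n & (z_1,z_2) & (g_{\lambda,\lambda^m},\lambda^{-m}Z_1^mZ_2^{n-m})
\end{array}
\]
\caption{The radial structures and the eigenstructures}\label{table:examples}
\end{table}

\subsection{The hyperresonant maps}

This subsection is needed only for comparison with \cite{MP}. Let $F$ be diagonal with $\lambda_1^{m_1}=\lambda_2^{m_2}$, where $m_1,m_2\ge1$. Take $N\ge1$ and distinct nonzero constants $a_1,\dots,a_N$, and put
\[
\Pi=\prod_{j=1}^N\left(z_1^{m_1}-a_jz_2^{m_2}\right).
\]
The hyperresonant family is defined by the five rows of \cite[table 3]{MP}. In homogeneous coordinates, each of its maps has one of the three forms in table~\ref{table:hyper}. (The rows carry further inequalities, which play no role here.)

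\begin{table}[ht]
\[
\begin{array}{llll}
\text{rows} & \text{condition} & \text{map} & \text{on the curve } z_1^{m_1}=a_1z_2^{m_2}\\ \midrule
1,2 & m_2=nm_1 & [\Pi,z_2,z_1] & t_1=0,\quad t_2^{m_1}=a_1\\
3 & m_1=m_2 & [z_1,z_2,\Pi] & t_2=0,\quad t_1^{m_1}=a_1\\
4,5 & m_1=nm_2 & [z_1,\Pi,z_2] & s_1=0,\quad s_2^{m_2}=1/a_1
\end{array}
\]
\caption{The hyperresonant maps}\label{table:hyper}
\end{table}

\begin{proposition}\label{prop:hyper}
No hyperresonant map is the developing map of an $\On$-structure.
\end{proposition}
\begin{proof}
On the curve $z_1^{m_1}=a_1z_2^{m_2}$ in $\CC^2\setminus0$ we have $\Pi=0$ and $z_1z_2\ne0$. Substitution gives the last column of table~\ref{table:hyper}. The image of the curve is therefore finite, so the map is not locally injective.
\end{proof}

\begin{example}
For $F(z)=z/2$ and $n=2$, row 3 contains the map
\[
(t_1,t_2)=\left(\frac{z_1}{z_2},\frac{z_1-z_2}{z_2^2}\right),
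\]
which sends the whole punctured line $z_1=z_2$ to the point $(1,0)$.
\end{example}

\begin{remark}
The hyperresonant maps are equivariant, so they define \emph{branched} structures in the sense of \cite{MP}. The branching is visible in \cite[section 7.1.1]{MP}. In the notation used there, the Jacobian is a Laurent monomial times $P_1P_2Q_1^{-n-1}R$, and the map is taken to be unbranched when $R$ is a nonzero constant. But the Jacobian then still vanishes at the zeros of $P_1P_2$ and, in the other chart, at those of $Q_1$.
\end{remark}

\section{Classification}\label{sec:classification}

\begin{theorem}\label{theorem:main}
Let $n\ge1$ and let $F$ be a normal form. Every $\On$-structure on $S_F$ is isomorphic to one of the structures on $S_F$ in table~\ref{table:examples}. The number of isomorphism classes of each kind is given in table~\ref{table:classification}.
\end{theorem}

\begin{table}[ht]
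\begin{center}
\begin{tabular}{lccc}
$F$ & radial & eigenstructures & total\\ \midrule
diagonal, $\lambda_1\ne\lambda_2$ & 1 & 2 & 3\\
diagonal, $\lambda_1=\lambda_2$ & 1 & 1 & 2\\
exceptional, $m=1$ & 1 & 1 & 2\\
exceptional, $2\le m\le n$ & 0 & 1 & 1\\
exceptional, $m>n$ & 0 & 0 & 0
\end{tabular}
\end{center}
\caption{Isomorphism classes of $\On$-structures on $S_F$}\label{table:classification}
\end{table}

\subsection{Local biholomorphisms near a puncture}

We use three textbook facts \cite[sections 0.1 and 3.2]{GH}. A holomorphic function on a punctured ball in $\CC^2$ extends holomorphically to the ball (Hartogs). A meromorphic function there extends meromorphically (Levi). Two holomorphic functions whose germs are coprime at one point have coprime germs at all nearby points.

\begin{proposition}\label{prop:puncture}
Let $f$ be a local biholomorphism from a punctured ball about $0\in\CC^2$ to $\On$. Then either
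\begin{enumerate}
\item $f$ extends across $0$ as a local biholomorphism, or
\item $f=\rho\circ\phi$ near $0$, for some coordinate germ $\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $t_1,t_2,s_1,s_2$ as functions of $z$ by composing with $f$. Then $t_1$ is a nonconstant holomorphic map to $\PP^1$, hence a meromorphic function. By Levi's theorem, on a small ball $U$ about $0$ we can write $t_1=A/B$, with $A$ and $B$ holomorphic and coprime at every point. At each point of $U\setminus0$, either $A/B$ or $B/A$ is holomorphic, so by coprimality $A$ and $B$ do not both vanish there. Hence
\[
f=[A,B,C]\quad\text{on } U\setminus0,
\]
where $C$ is the holomorphic function equal to $B^nt_2$ where $B\ne0$ and to $A^ns_2$ where $A\ne0$. By Hartogs' theorem, $C$ extends to $U$. Writing $\partial_i=\partial/\partial z_i$, let
\[
J=\det\begin{pmatrix}
A & B & nC\\
\partial_1A & \partial_1B & \partial_1C\\
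\partial_2A & \partial_2B & \partial_2C
\end{pmatrix}.
\]
Where $B\ne0$,
\[
dt_1\wedge dt_2=\frac{(B\,dA-A\,dB)\wedge(B\,dC-nC\,dB)}{B^{n+3}}
=-\frac{J}{B^{n+2}}\,dz_1\wedge dz_2 .
\]
Likewise $ds_1\wedge ds_2=JA^{-n-2}\,dz_1\wedge dz_2$ where $A\ne0$. Since $f$ is a local biholomorphism, $J$ has no zero on $U\setminus0$. Hartogs' theorem applied to $1/J$ gives $J(0)\ne0$.

If $A(0)\ne0$ or $B(0)\ne0$, then $[A,B,C]$ is defined at $0$, and the same formulas show that it is a local biholomorphism there. This is case (1).

If $A(0)=B(0)=0$, then
\[
0\ne J(0)=n\,C(0)\,\bigl(\partial_1A\,\partial_2B-\partial_2A\,\partial_1B\bigr)(0).
\]
So $C$ has a nonvanishing holomorphic $n$-th root near $0$, and $\phi=C^{-1/n}(A,B)$ is a coordinate germ. Since $[A,B,C]=[\phi,1]$, this is case (2).
\end{proof}

Now fix an $\On$-structure on $S_F$, with developing map $\dev$ and holonomy generator $h=(g,p)$. We take the two cases in turn.

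\subsection{Developing maps which extend}

\begin{lemma}\label{lemma:eigen}
Suppose that $\dev$ extends across $0$ as a local biholomorphism. After acting by $G$, we have $\dev=\alpha\circ\phi$ near $0$, where $\phi$ is a coordinate germ and $\phi F\phi^{-1}$ is a normal form, either diagonal or exceptional of degree at most $n$.
\end{lemma}
\begin{proof}
By continuity $h$ fixes $x=\dev(0)$, and $h'(x)$ is conjugate to $F'(0)$. The M\"obius transformation $g$ fixes the point of $\PP^1$ under $x$. Its multiplier there is an eigenvalue of $h'(x)$, so is not $1$. Hence $g$ has a second fixed point. Act by $G$ to move the first fixed point to $0$ and the second to $\infty$, so that $g$ is diagonal. Then act by a translation of $t_2$ to make $x=\alpha(0)$. By \eqref{eq:triangular}, $h$ reads in the first chart as
\[
E(t)=\bigl(at_1,\;bt_2+P(t_1)\bigr),\qquad P(0)=0,\quad\deg P\le n,
\]
and $a,b$ are the eigenvalues of $F'(0)$.

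For $1\le k\le n$, the map $(t_1,t_2+ct_1^k)$ belongs to $G$ and fixes $x$. Acting by it adds $c(a^k-b)t_1^k$ to $P$. So we can remove every term of $P$ whose degree $k$ has $a^k\ne b$. Since $0<|a|<1$, at most one term remains, of some degree $m\le n$ with $a^m=b$. If it is nonzero, rescale $t_2$ to make its coefficient $1$. Now $E$ is a normal form of the required kind, and $\phi=\alpha^{-1}\circ\dev$ is a coordinate germ with $\phi F=E\phi$.
\end{proof}

\subsection{Developing maps which do not extend}

\begin{lemma}\label{lemma:radial}
Suppose that $\dev=\rho\circ\phi$ near $0$ for a coordinate germ $\phi$. After acting by $G$ and changing $\phi$, we can also arrange that $\phi F\phi^{-1}$ is a linear normal form.
\end{lemma}
\begin{proof}
The germ $E=\phi F\phi^{-1}$ satisfies $\rho\circ E=h\circ\rho$, that is, $[E(z),1]=[gz,1+p(gz)]$ for small $z\ne0$. Hence, with the principal branch of the root,
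\begin{equation}\label{eq:E}
E(z)=\bigl(1+p(gz)\bigr)^{-1/n}\,gz
\end{equation}
up to a factor which is an $n$-th root of unity. This factor is constant, as a punctured ball is connected, and we absorb it into the matrix $g$. Thus $g=E'(0)$, and its eigenvalues $a,b$ are those of $F'(0)$.

On homogeneous polynomials of degree $n$, the operator $q\mapsto q\circ g^{-1}$ has eigenvalues $a^{-k}b^{k-n}$ for $0\le k\le n$, all of modulus greater than $1$. So we can solve $q\circ g^{-1}-q=p$. Acting by $(I,q)$ turns $h$ into
\[
(g,\;p+q-q\circ g^{-1})=(g,0),
\]
and turns $\dev$ near $0$ into $[\phi,1+q\circ\phi]=\rho\circ\psi$, where $\psi=(1+q\circ\phi)^{-1/n}\phi$ is again a coordinate germ. We may therefore assume that $p=0$ from the start, and then \eqref{eq:E} says that $E=g$. Finally, acting by $(g_0,0)$ replaces $\phi$ by $g_0\phi$ and $E$ by $g_0Eg_0^{-1}$. Choose $g_0$ to put $E$ in lower triangular Jordan form.
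\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of theorem~\ref{theorem:main}]
By proposition~\ref{prop:puncture} and lemmas~\ref{lemma:eigen} and~\ref{lemma:radial}, we may assume that near $0$
\[
\dev=\delta\circ\phi,\qquad \phi F=E\phi,
\]
where $\phi$ is a coordinate germ, $E$ is a normal form, and $\delta\in\{\alpha,\rho\}$ is a developing map for $S_E$ from table~\ref{table:examples}. By lemma~\ref{lemma:global}, $\phi$ extends to a biholomorphism of $\CC^2$ conjugating $F$ to $E$. By the identity theorem, $\dev=\delta\circ\phi$ on all of $\CC^2\setminus0$.

If $E=F$, then $\phi$ induces an isomorphism with the structure on $S_F$ developed by $\delta$. Otherwise, by lemma~\ref{lemma:unique}, $F$ is diagonal and $E=\sigma F\sigma$. Then $\sigma\phi$ commutes with $F$, and induces an isomorphism with the structure on $S_F$ developed by $\delta\circ\sigma$. That map is either $\alpha\circ\sigma$ or $\rho\circ\sigma=(\sigma,0)\circ\rho$, so the structure is again in table~\ref{table:examples}.

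It remains to count. The image of $\rho$ projects onto $\PP^1$ and the image of $\alpha$ does not, so no radial structure is isomorphic to an eigenstructure. For diagonal $F$, the holonomy generators of the two eigenstructures act on $\PP^1$ with multipliers $\lambda_1$ and $\lambda_2$ at their attracting fixed points. So these structures can be isomorphic only if $\lambda_1=\lambda_2$, and in that case $\sigma$ induces an isomorphism.
\end{proof}

\section{Conclusions}

A linear Hopf surface carries an $\On$-structure for every $n\ge1$, and a nonlinear one of degree $m$ carries one exactly when $n\ge m$, as stated in \cite{MP}. There are never more than three isomorphism classes, and a relation $\lambda_1^{m_1}=\lambda_2^{m_2}$ produces no extra ones.

The two families have a common description. The surface $\On$ is the weighted projective plane $\PP(1,1,n)$ with its vertex $[0,0,1]$ removed, and $G$ has two orbits on that plane. Proposition~\ref{prop:puncture} says that every developing map extends across the origin as an orbifold chart of $\PP(1,1,n)$. The structure is radial if the origin goes to the vertex, and is an eigenstructure otherwise.

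\end{document}
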